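\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Add}{Add}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}

\title{Subtle cardinals and the partition property on $P_\kappa(\lambda)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We locate the failure of Menas's partition property for supercompactness measures in the large cardinal hierarchy. Kunen and Pelletier proved that the least $\lambda$ for which $P_\kappa(\lambda)$ carries a normal measure without this property is $\Pi^2_1$-indescribable, whereas the known constructions of such measures use at least a subtle cardinal above $\kappa$. We show that subtlety is the correct threshold. In the ultrapower by any counterexample, $\kappa$ is supercompact up to the next subtle cardinal $\sigma$, and the first level $\rho$ at which the property fails satisfies $V_\rho\prec V_\sigma$. The consistency strength of a failure therefore lies strictly between ${<}\sigma$-supercompactness and $\sigma$-supercompactness for a subtle $\sigma$. We prove the same lower bound for distributive normal ideals, and we find the corresponding thresholds at $n$-th successor cardinals. Finally, we show by forcing that the first failure can be moved arbitrarily close to the least subtle cardinal above $\kappa$, and removed altogether if there is no such cardinal.
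\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Rowbottom, every normal measure on a measurable cardinal contains a homogeneous set for each two-coloring of pairs. Jech \cite{Jech} introduced partition relations on $P_\kappa(\lambda)$, and Menas \cite{Menas} examined whether Rowbottom's theorem carries over to the measures witnessing supercompactness. By a \emph{normal measure} on $P_\kappa(\lambda)$ we always mean a normal fine $\kappa$-complete ultrafilter.

\begin{definition}
A normal measure $U$ on $P_\kappa(\lambda)$ has the \emph{partition property} if for every
$$F:\{(x,y)\in P_\kappa(\lambda)^2\mid x\subsetneq y\}\to 2$$
there is $X\in U$ such that $F$ is constant on the pairs from $X$.
\end{definition}

Under the name of strong normality, this property also appears in the theory of supercompact Prikry forcing \cite{HamkinsSeeds,Weltsch}. The following results describe when it holds and when it fails.
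\begin{itemize}
\item (Menas \cite{Menas}) If $j_U(g)(\kappa)=\lambda$ for some $g:\kappa\to\kappa$, then $U$ has the partition property.
\item (Kamo \cite{Kamo}) If $\kappa$ is $\lambda$-supercompact, then some normal measure on $P_\kappa(\lambda)$ has the partition property.
\item (Solovay, see \cite{Menas}) If $\kappa$ is $\lambda$-supercompact and $\lambda>\kappa$ is measurable, then some normal measure on $P_\kappa(\lambda)$ does not have it.
\item (Kunen, see \cite{Menas,KP}) An ineffable cardinal above a supercompact $\kappa$ already produces a failure. The argument needs only a subtle cardinal.
\end{itemize}
In the opposite direction there is the following lower bound.

\begin{theorem}[Kunen--Pelletier \cite{KP}]\label{th:KP}
If $\lambda$ is least such that $P_\kappa(\lambda)$ carries a normal measure without the partition property, then $\lambda$ is inaccessible and $\Pi^2_1$-indescribable.
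\end{theorem}

Abe and Usuba \cite{AbeUsuba} studied the same problem for $(\lambda^{<\kappa},2)$-distributive normal ideals. In that setting the least $\lambda$ is $\Pi^1_n$-indescribable for every $n$, but not $\Pi^2_1$-indescribable.

These results leave open which large cardinals a failure really requires. The totally indescribable and the strongly unfoldable cardinals, among many others, lie between the two bounds. To our knowledge Theorem~\ref{th:KP}, from 1983, has remained the best lower bound, and it is the one quoted in the recent paper \cite{Weltsch}. In this paper we show that the answer is at the subtle end of the gap.

\subsection*{The first failure}
A normal measure $U$ on $P_\kappa(\lambda)$ projects to a normal measure $U_\xi$ on $P_\kappa(\xi)$ for each cardinal $\xi\in[\kappa,\lambda]$.

\begin{theorem*}
Suppose that $U$ does not have the partition property, and let $\rho$ be least such that $U_\rho$ does not have it. Let $M$ be the ultrapower by $U$, and let $\sigma$ be the least subtle cardinal of $M$ above $\kappa$. Then $\rho$ is inaccessible, $\rho<\sigma$, and $V_\rho\prec V_\sigma^M$. In particular, $\kappa$ is ${<}\sigma$-supercompact in $M$.
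\end{theorem*}

Thus $V_\rho$ satisfies every sentence which provably holds in $V_\sigma$ for subtle $\sigma$. For example, $\rho$ is a limit of totally indescribable cardinals. For the least $\lambda$ of Theorem~\ref{th:KP} the conclusion is exact: in $M$, the first degree of supercompactness that $\kappa$ lacks is $\sigma$ itself.

\subsection*{Consistency strength}
A \emph{tower of height $\sigma$} for $\kappa$ is a sequence of normal measures on $P_\kappa(\xi)$, one for each cardinal $\xi\in[\kappa,\sigma)$, each of which is the projection of the later ones. There is such a tower whenever $\kappa$ is $\sigma$-supercompact.

\begin{theorem*}
Each of the following statements implies that there is a transitive model of $\ZFC$ satisfying the next one.
\begin{enumerate}
\item Some $\kappa$ has a tower of height $\sigma$, where $\sigma>\kappa$ is subtle.
\item Some normal measure does not have the partition property.
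\item Some $\kappa$ is ${<}\sigma$-supercompact, where $\sigma>\kappa$ is subtle.
\end{enumerate}
The step from $(2)$ to $(3)$ also holds for distributive normal ideals.
\end{theorem*}

This is not an equiconsistency, since both steps are strict. However, (1) and (3) differ only in whether the measures below $\sigma$ are required to cohere.

We prove a parallel theorem for failures at cardinals of the form $\mu^{+n}$, with subtlety replaced by a strengthening that we call $(+n)$-subtlety. For $n=1$ this hypothesis is weaker than a $\gamma^+$-supercompact cardinal $\gamma$, which Barbanel \cite{Barbanel} used to construct further measures without the partition property.

\subsection*{Postponing the first failure}
For a supercompact $\kappa$, the least subtle cardinal above $\kappa$ is the optimal upper bound on the first failure.

\begin{theorem*}
Suppose that $\kappa$ is supercompact.
\begin{enumerate}
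\item Let $\sigma$ be the least subtle cardinal above $\kappa$, and let $\beta<\sigma$. After a forcing of size less than $\sigma$, the cardinal $\kappa$ is still supercompact, and the least $\lambda$ of Theorem~\ref{th:KP} lies in $(\beta,\sigma)$.
\item If there is no subtle cardinal above $\kappa$, then after a forcing of size $\kappa$, the cardinal $\kappa$ is still supercompact and every normal measure on every $P_\kappa(\lambda)$ has the partition property.
\end{enumerate}
\end{theorem*}

The main tool is a companion to Menas's criterion. The equation $j_U(g)(\kappa)=\lambda$ can be replaced by the inequality $j_U(g)(\kappa)\geq\lambda$, provided that the value stays below the next subtle cardinal of the ultrapower.

The sections are arranged as follows:
\begin{itemize}
\item In \S\ref{sec:measures}, we set up a framework covering both measures and distributive ideals.
\item In \S\ref{sec:subtle}, we discuss subtle cardinals and prove the upper bounds.
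\item In \S\ref{sec:bounding}, we prove the new criterion and the results on consistency strength.
\item In \S\ref{sec:first}, we analyze the first failure.
\item In \S\ref{sec:forcing}, we prove the forcing theorem.
\item In \S\ref{sec:problems}, we list some remaining questions.
\end{itemize}

\subsection*{Notation}
Throughout, $\kappa$ is inaccessible and $\lambda\geq\kappa$ is a cardinal. We write $f[A]$ for the pointwise image. For an infinite ordinal $\xi$ we put $\xi^{+0}=\xi$, and $\xi^{+n}=|\xi|^{+n}$ for $0<n<\omega$. For a set of ordinals $x$ and an ordinal $\xi$, let
$$\xi_x=\ot(x\cap\xi).$$
The transitive collapse of $x$ is $\pi_x$, so $\pi_x(\xi)=\xi_x$ for $\xi\in x$. Maps on ordinals act on finite sequences coordinatewise. For $x,y\in P_\kappa(\lambda)$, we write $x\ll y$ if $x\subseteq y$ and $|x|<|y\cap\kappa|$. We say that $\kappa$ is ${<}\sigma$-supercompact if $P_\kappa(\xi)$ carries a normal measure for every cardinal $\xi\in[\kappa,\sigma)$.

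\section{Measures and separated sets}\label{sec:measures}
To treat measures and ideals together, we allow the ultrafilter to lie in a forcing extension. A reader interested only in normal measures may take that extension to be trivial.

\begin{definition}
A \emph{generic measure} on $P_\kappa(\lambda)$ is an ultrafilter $U$ on $P(P_\kappa(\lambda))^V$, lying in a set-forcing extension of $V$, such that:
\begin{enumerate}
\item $U$ is fine,
\item $U$ is closed under intersections of ${<}\kappa$-sequences from $V$ and under diagonal intersections of $\lambda$-sequences from $V$,
\item (weak amenability) $\{i\mid X_i\in U\}\in V$ for every sequence $\la X_i\mid i<\lambda^{<\kappa}\ra\in V$.
\end{enumerate}
It has the \emph{partition property} if every coloring from $V$ has a homogeneous set in $U$.
\end{definition}

Let $j:V\to M$ be the ultrapower by a generic measure $U$, formed with functions from $V$. The model $M$ may be ill-founded, and we identify its well-founded part with a transitive class. \L o\'s's theorem holds, and we have the following basic facts.

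\begin{proposition}[{\cite[Propositions 2.4--2.6]{BG}}]\label{prop:ultrapower}
The critical point of $j$ is $\kappa$, the ordinal $\lambda$ is in the well-founded part of $M$, and $\lambda<j(\kappa)$. The members of $[\mathrm{id}]_U$ are exactly the $j(\xi)$ for $\xi<\lambda$. Moreover, $H_{\lambda^+}^M=H_{\lambda^+}^V$.
\end{proposition}

For $\xi\leq\lambda$ we may therefore regard $j[\xi]$ as the element $[\mathrm{id}]_U\cap j(\xi)$ of $M$. For a cardinal $\xi\in[\kappa,\lambda]$, the \emph{projection}
$$U_\xi=\{X\in P(P_\kappa(\xi))^V\mid j[\xi]\in j(X)\}$$
is a generic measure on $P_\kappa(\xi)$.

\begin{lemma}\label{lem:projection}
Suppose that $M$ satisfies that $\xi\geq\kappa$ is a cardinal with $2^{\xi^{<\kappa}}\leq\lambda$. Then $U_\xi$ belongs to both $V$ and $M$, and it is a normal measure in both.
\end{lemma}
\begin{proof}
Since $V$ and $M$ have the same $H_{\lambda^+}$, they have the same $P(P_\kappa(\xi))$, and this set has size at most $\lambda$. By weak amenability $U_\xi\in V$, so $U_\xi\in H_{\lambda^+}$. The sequences relevant to completeness and normality also lie in $H_{\lambda^+}$.
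\end{proof}

Call $X\subseteq P_\kappa(\lambda)$ \emph{separated} if $x\ll y$ whenever $x\subsetneq y$ are in $X$. For normal measures the next lemma is well known (see \cite{Menas,KP}).

\begin{lemma}\label{lem:separated}
A generic measure has the partition property if and only if it contains a separated set.
\end{lemma}
\begin{proof}
Color a pair $x\subsetneq y$ according to whether $x\ll y$. Every set in $U$ contains a pair $x\ll y$, so a homogeneous set in $U$ is separated.

Conversely, let $X\in U$ be separated and let $F$ be a coloring. For each $x$, let $i(x)$ be the color for which
$$B_x=\{y\supsetneq x\mid F(x,y)=i(x)\}\in U.$$
The function $i$ is in $V$ by weak amenability. We claim that
$$D=\{y\mid y\in B_x\text{ for all }x\ll y\}\in U.$$
Suppose that $z\ll j[\lambda]$ in $M$. The collapse of $j[\lambda]$ sends $z$ to a subset $x$ of $\lambda$ of size less than $\kappa$. By Proposition~\ref{prop:ultrapower}, $x\in V$ and $z=j(x)$. Since $j[\lambda]\in j(B_x)$, the claim follows. Choose $k<2$ with $i^{-1}\{k\}\in U$. Then $X\cap D\cap i^{-1}\{k\}$ is homogeneous.
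\end{proof}

In particular, $U_\kappa$ always has the partition property, because the set of cardinals below $\kappa$ is separated.

A normal fine $\kappa$-complete ideal $\mathcal I$ on $P_\kappa(\lambda)$ is $(\lambda^{<\kappa},2)$-distributive, or simply \emph{distributive}, if the following holds. For every $B\in\mathcal I^+$ and every family of $\lambda^{<\kappa}$ subsets of $P_\kappa(\lambda)$, some positive $B'\subseteq B$ is, modulo $\mathcal I$, contained in or disjoint from each member of the family. The ideal has the \emph{partition property} if every coloring has a positive homogeneous set inside every positive set.

\begin{lemma}\label{lem:ideals}
If $P_\kappa(\lambda)$ carries a distributive normal ideal without the partition property, then there is a generic measure on $P_\kappa(\lambda)$ without the partition property.
\end{lemma}
\begin{proof}
Suppose that $F$ has no positive homogeneous subset of $B\in\mathcal I^+$. Force with $(\mathcal I^+,\subseteq)$ below $B$. The generic filter $U$ is a fine, $V$-$\kappa$-complete, $V$-normal ultrafilter. It is weakly amenable because the conditions deciding a given family are dense, as in \cite[Proposition 7.1]{BG}. A homogeneous set in $U$ would meet $B$ in a positive set.
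\end{proof}

\section{Subtle cardinals}\label{sec:subtle}
A regular uncountable cardinal $\sigma$ is \emph{subtle} if for every club $C\subseteq\sigma$ and all sets $A_\xi\subseteq\xi$ for $\xi\in C$, there are $\xi<\eta$ in $C$ with $A_\xi=A_\eta\cap\xi$. Subtle cardinals are inaccessible limits of totally indescribable cardinals (see \cite{Baumgartner,Friedman}). We use the following extension of the notion.

\begin{definition}
Let $n<\omega$.
\begin{enumerate}
\item An \emph{$n$-list} on a set $D$ of infinite ordinals is a sequence $\la A_\xi\mid\xi\in D\ra$ of \emph{labels} $A_\xi\subseteq(\xi^{+n})^{<\omega}$.
\item Two points $\xi<\eta$ of $D$ \emph{cohere} if there is an order-preserving $e:\xi^{+n}\to\eta^{+n}$ which is the identity on $\xi$ and satisfies
$$t\in A_\xi\Longleftrightarrow e(t)\in A_\eta\qquad\text{for all }t\in(\xi^{+n})^{<\omega}.$$
The list is \emph{incoherent} if no two points cohere.
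\item A regular uncountable $\sigma$ is \emph{$(+n)$-subtle} if no club subset of $\sigma$ carries an incoherent $n$-list.
\end{enumerate}
We write $s_n(\alpha)$ for the least $(+n)$-subtle cardinal above $\alpha$.
\end{definition}

For $n=0$, coherence means that $A_\xi=A_\eta\cap\xi^{<\omega}$. By coding finite sequences as ordinals on a club, we see that $(+0)$-subtle means subtle. Every $0$-list is also an $n$-list, so every $(+n)$-subtle cardinal is subtle, and hence inaccessible.

Given a label $A$ at $\xi$ and an ordinal $\gamma<\xi$, let
$$\gamma*A=\{\la\gamma\ra\}\cup\{\la\gamma,0\ra^\frown t\mid t\in A\}.$$
We call $\gamma$ the \emph{tag} of this new label. If $e$ witnesses the coherence of $\gamma*A$ at $\xi$ with $\gamma'*A'$ at $\eta$, then $\gamma=e(\gamma)=\gamma'$, and $e$ also witnesses the coherence of $A$ with $A'$.

For $n=0$, the next lemma is a form of the known characterizations of the least subtle cardinal that do not mention clubs (compare \cite{Friedman}).

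\begin{lemma}\label{lem:incoherent}
If $\omega\leq\alpha\leq\nu$ and there is no $(+n)$-subtle cardinal in $(\alpha,\nu]$, then there is an incoherent $n$-list on $(\alpha,\nu]$.
\end{lemma}
\begin{proof}
We use induction on $\nu$, the case $\nu=\alpha$ being trivial. It suffices to find an incoherent list on $(\alpha,\nu)$, since we can then tag all its labels by $0$ and give $\nu$ the label $1*\emptyset$. For successor $\nu$, the induction hypothesis provides such a list.

Let $\nu$ be a limit ordinal. There is a set $C\subseteq(\alpha,\nu)$, closed and unbounded in $\nu$, which carries an incoherent list $\la B_\xi\mid\xi\in C\ra$. For regular $\nu$, this holds because $\nu$ is not $(+n)$-subtle. For singular $\nu$, take $C$ of order type $\cf(\nu)$ with $\min C>\cf(\nu)$, and put $B_\xi=\ot(C\cap\xi)*\emptyset$.

For each $\delta\in C$, fix an incoherent list $\la A^\delta_\xi\mid\alpha<\xi\leq\delta\ra$. For $\xi\in C$, let $A_\xi=0*B_\xi$. For $\xi\in(\alpha,\nu)\setminus C$, let $\gamma<\xi<\delta$ be the neighboring points of $C\cup\{\alpha\}$, and let $A_\xi=\gamma*A^\delta_\xi$. Two cohering points would have the same tag. They would then both lie in $C$, or both lie in the same gap of $C$, and either case contradicts the choice of the lists.
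\end{proof}

\begin{lemma}\label{lem:kappaSubtle}
Suppose that $U$ is a generic measure on $P_\kappa(\lambda)$ and $\kappa^{+n}\leq\lambda$. Then $\kappa$ is $(+n)$-subtle in $V$ and in $M$. Consequently, $\kappa$ is a limit of $(+n)$-subtle cardinals and $s_n(\kappa)^M<j(\kappa)$.
\end{lemma}
\begin{proof}
Let $\vec A$ be an $n$-list on a club $C\subseteq\kappa$. The label $A=j(\vec A)_\kappa$ belongs to $H_{\lambda^+}^M$, and hence to $V$. By \L o\'s's theorem, $U_{\kappa^{+n}}$-almost every $x$ satisfies
$$x\cap\kappa\in C,\qquad \ot(x)=(\kappa_x)^{+n},\qquad \pi_x[A\cap x^{<\omega}]=A_{\kappa_x}.$$
If $x\ll y$ are two such sets, then $\pi_y\circ\pi_x^{-1}$ witnesses that $\kappa_x$ and $\kappa_y$ cohere. So $\kappa$ is $(+n)$-subtle. This property depends only on $H_{\kappa^+}$, so it holds in $M$. The last assertion follows by elementarity.
\end{proof}

The case $n=0$ of the following proposition is Kunen's argument.

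\begin{proposition}\label{prop:upper}
Suppose that $\sigma>\kappa$ is $(+n)$-subtle and that $\la U_\xi\ra$ is a tower of height $\sigma$ for $\kappa$. Then for some cardinal $\eta\in(\kappa,\sigma)$, the measure $U_{\eta^{+n}}$ does not have the partition property.
\end{proposition}
\begin{proof}
Let $C$ be the club of strong limit cardinals in $(\kappa,\sigma)$. Suppose towards a contradiction that there is a separated $X_\xi\in U_{\xi^{+n}}$ for each $\xi\in C$. We define an $n$-list on $C$.

If $\delta=\cf(\xi)<\kappa$, choose a cofinal $c_\xi:\delta\to\xi$ and let
$$A_\xi=\delta*\{\la i,c_\xi(i)\ra\mid i<\delta\}.$$
If $\cf(\xi)\geq\kappa$, then $(\xi^{+n})^{<\kappa}=\xi^{+n}$, so we can write $X_\xi=\{x^\xi_\zeta\mid\zeta<\xi^{+n}\}$. In this case let $A_\xi=0*R_\xi$. Here $R_\xi$ consists of the pairs $\la\zeta,\ot(x^\xi_\zeta)\ra$ and of the triples $\la\zeta,i,\gamma\ra$ such that $\gamma$ is the $i$-th element of $x^\xi_\zeta$.

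Let $e$ witness that $\xi<\eta$ cohere. If their common tag were nonzero, we would have $c_\xi=c_\eta$, which is impossible. So the tag is $0$. Since $e$ fixes all ordinals below $\kappa$, we get $x^\eta_{e(\zeta)}=e[x^\xi_\zeta]$ for all $\zeta$. Thus $e[z]\in X_\eta$ for every $z\in X_\xi$.

By normality and fineness, there is $y\in X_\eta$ such that $y\cap\xi^{+n}\in X_\xi$, the set $y$ is closed under $e$, and $y$ is not contained in the range of $e$. Then $x=e[y\cap\xi^{+n}]$ belongs to $X_\eta$, and $y\cap\kappa\subseteq x\subsetneq y$. This contradicts the separation of $X_\eta$.
\end{proof}

\section{Bounding functions and consistency strength}\label{sec:bounding}
In this section and the next, $U$ is a generic measure on $P_\kappa(\lambda)$ with ultrapower $j:V\to M$. The basic case of the following theorem is $n=0$ and $\beta=\kappa$.

\begin{theorem}\label{th:bounding}
Let $n<\omega$, let $\kappa\leq\beta\leq\mu$ be cardinals, and suppose that $\rho=\mu^{+n}$ satisfies $\beta<\rho\leq\lambda$. Let $g:\kappa\times\kappa\to\kappa$ be in $V$, and put $\nu=j(g)(\kappa,\beta)$. Assume that:
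\begin{enumerate}
\item $U_\beta$ has the partition property,
\item $\rho\leq\nu$,
\item $M$ has no $(+n)$-subtle cardinal in $(\beta,\nu]$.
\end{enumerate}
Then $U_\rho$ has the partition property.
\end{theorem}
\begin{proof}
For infinite $\alpha,\gamma<\kappa$, let $f(\alpha,\gamma)$ be an incoherent $n$-list on $(\gamma,g(\alpha,\gamma)]$ whenever one exists. By Lemma~\ref{lem:incoherent} applied in $M$, the value $j(f)(\kappa,\beta)$ is defined. Let $\la A_\xi\mid\beta<\xi\leq\mu\ra$ be its restriction to $(\beta,\mu]$. This restriction lies in $H_{\lambda^+}^M$, so it belongs to $V$.

Fix a separated $Y\in U_\beta$ and bijections $h_\zeta:|\zeta|\to\zeta$ for $\mu\leq\zeta<\rho$. Let $X$ be the set of all $x\in P_\kappa(\rho)$ with the following properties.
\begin{enumerate}
\item[(a)] $x\cap\kappa$ is an infinite cardinal closed under $g$, $\beta\in x$, and $x\cap\beta\in Y$.
\item[(b)] $\rho_x\leq g(\kappa_x,\beta_x)$, and $f(\kappa_x,\beta_x)$ is defined.
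\item[(c)] If $\xi\in x\cup\{\mu\}$ and $\beta<\xi\leq\mu$, then $(\xi^{+n})_x=(\xi_x)^{+n}$, and $\pi_x[A_\xi\cap x^{<\omega}]$ is the label of $\xi_x$ in $f(\kappa_x,\beta_x)$.
\item[(d)] $(\mu^{+i})_x=(\mu_x)^{+i}$ for all $i\leq n$, and $h_\zeta[x\cap|\zeta|]=x\cap\zeta$ for all $\zeta\in x\setminus\mu$.
\end{enumerate}
Then $X\in V$. For $\xi\leq\rho$, the set $j[\rho]\cap j(\xi)$ has order type $\xi$. The collapse of $j[\rho]$ inverts $j$, so it sends $j(A_\xi)\cap j[\rho]^{<\omega}$ to $A_\xi$. Also, $V$ and $M$ agree on cardinals up to $\rho$. These facts give $j[\rho]\in j(X)$, that is, $X\in U_\rho$. By Lemma~\ref{lem:separated}, it remains to show that $X$ is separated.

Let $x\subsetneq y$ be in $X$. We first check that
\begin{equation}\label{eq:differ}
x\cap\mu\neq y\cap\mu.
\end{equation}
Suppose not. We show by induction on $i\leq n$ that $x\cap\mu^{+i}=y\cap\mu^{+i}$. If this holds for some $i<n$, then the second part of (d) makes $x\cap\mu^{+i+1}$ an initial segment of $y\cap\mu^{+i+1}$. By the first part of (d), these two sets have the same order type, so they are equal. For $i=n$ we get $x=y$, which proves \eqref{eq:differ}.

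Next we check that $x\cap\beta\neq y\cap\beta$. Suppose again that this fails. Then $\kappa_x=\kappa_y$ and $\beta_x=\beta_y$, so $f(\kappa_x,\beta_x)$ and $f(\kappa_y,\beta_y)$ are the same list $\vec B$. Let
$$\eta=\min(y\setminus x)\qquad\text{and}\qquad\xi=\min\big((x\cup\{\mu\})\setminus\eta\big).$$
By (a) and \eqref{eq:differ}, $\beta<\eta<\xi\leq\mu$. The set $x\cap\xi=y\cap\eta$ is a proper initial segment of $y\cap\xi$. Hence $\beta_x<\xi_x<\xi_y\leq\rho_y$, and both $\xi_x$ and $\xi_y$ are in the domain of $\vec B$.

Let $e$ be the restriction of $\pi_y\circ\pi_x^{-1}$ to $(\xi_x)^{+n}$. It is order-preserving and is the identity on $\xi_x$. By (c), it maps into $(\xi_y)^{+n}$, and for every finite sequence $t$ from its domain,
$$t\in B_{\xi_x}\Longleftrightarrow\pi_x^{-1}(t)\in A_\xi\Longleftrightarrow e(t)\in B_{\xi_y}.$$
So $\xi_x$ and $\xi_y$ cohere, contrary to the incoherence of $\vec B$.

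We conclude that $x\cap\beta\subsetneq y\cap\beta$. Since $Y$ is separated, $\kappa_x\leq\beta_x<\kappa_y$. Since $\kappa_y$ is a cardinal closed under $g$,
$$|x|\leq\rho_x\leq g(\kappa_x,\beta_x)<\kappa_y.$$
Thus $x\ll y$.
\end{proof}

In applications we use that every ordinal of $M$ below $j(\kappa)$ which is definable in $M$ from $\kappa$ and $\beta$ has the form $j(g)(\kappa,\beta)$. To see this, let $g(\alpha,\gamma)$ be the ordinal defined in the same way in $V$ from $\alpha$ and $\gamma$, if it exists and is below $\kappa$, and let $g(\alpha,\gamma)=0$ otherwise.

\begin{theorem}\label{th:lower}
Suppose that $\mu\geq\kappa$ is a cardinal, $\rho=\mu^{+n}\leq\lambda$, and $U_\rho$ does not have the partition property. Then $M$ satisfies that $\kappa$ is ${<}s_n(\kappa)$-supercompact. Hence, in $V$, stationarily many $\alpha<\kappa$ are ${<}s_n(\alpha)$-supercompact.
\end{theorem}
\begin{proof}
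Since $U_\kappa$ has the partition property, $\rho>\kappa$. Let $\sigma=s_n(\kappa)^M$, which is below $j(\kappa)$ by Lemma~\ref{lem:kappaSubtle}. Suppose that the first conclusion fails. In $M$, let $\xi\in[\kappa,\sigma)$ be the least cardinal such that $P_\kappa(\xi)$ carries no normal measure, and let $\nu=2^{\xi^{<\kappa}}$.

The ordinal $\nu$ is definable from $\kappa$ in $M$, and $\nu<\sigma$ because $\sigma$ is inaccessible there. Theorem~\ref{th:bounding} with $\beta=\kappa$ therefore gives $\nu<\rho\leq\lambda$. By Lemma~\ref{lem:projection}, $U_\xi$ is a normal measure on $P_\kappa(\xi)$ in $M$, a contradiction.

The second conclusion follows because every $S\subseteq\kappa$ in $V$ with $\kappa\in j(S)$ is stationary.
\end{proof}

\begin{corollary}\label{cor:strength}
Let $n<\omega$, and consider the following statements.
\begin{enumerate}
\item Some $\kappa$ has a tower of height $\sigma$, where $\sigma>\kappa$ is $(+n)$-subtle.
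\item For some $\kappa\leq\mu$, there is a normal measure on $P_\kappa(\mu^{+n})$ without the partition property.
\item For some $\kappa\leq\mu$, there is a distributive normal ideal on $P_\kappa(\mu^{+n})$ without the partition property.
\item Some $\alpha$ is ${<}\tau$-supercompact, where $\tau>\alpha$ is $(+n)$-subtle.
\end{enumerate}
Then $(1)$ implies $V_\sigma\models\ZFC+(2)$, statement $(2)$ implies $(3)$, and $(3)$ implies $V_\kappa\models\ZFC+(4)$.
\end{corollary}
\begin{proof}
The first implication is Proposition~\ref{prop:upper}. For the second, take the dual ideal. The third follows from Lemma~\ref{lem:ideals} and Theorem~\ref{th:lower}, since $s_n(\alpha)<\kappa$ for $\alpha<\kappa$ by Lemma~\ref{lem:kappaSubtle}.
\end{proof}

We also obtain a characterization of the least subtle cardinal above $\kappa$.

\begin{corollary}
Suppose that $\kappa$ is $\lambda$-supercompact. There is a subtle cardinal in $(\kappa,\lambda]$ if and only if every normal measure on $P_\kappa(\lambda)$ has a projection without the partition property.
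\end{corollary}
\begin{proof}
The forward direction follows from Proposition~\ref{prop:upper}. For the converse, choose a normal measure $U$ on $P_\kappa(\lambda)$ with $j_U(\kappa)$ as small as possible. By the standard minimality argument, $\kappa$ is not $\lambda$-supercompact in $M$. If $(\kappa,\lambda]$ contains no subtle cardinal, then $s_0(\kappa)^M>\lambda$. By Theorem~\ref{th:lower}, every projection of $U$ then has the partition property.
\end{proof}

\section{The first failure}\label{sec:first}
At the first failure, Theorem~\ref{th:bounding} can be applied with every smaller cardinal as the parameter $\beta$.

\begin{theorem}\label{th:first}
Suppose that $\rho\leq\lambda$ is the least cardinal such that $U_\rho$ does not have the partition property. Let $\sigma$ be the least subtle cardinal of $M$ above $\kappa$. Then:
\begin{enumerate}
\item $\kappa<\rho<\sigma$.
\item If $\beta\in[\kappa,\rho)$ is a cardinal, $g:\kappa\times\kappa\to\kappa$ is in $V$, and $j(g)(\kappa,\beta)<\sigma$, then $j(g)(\kappa,\beta)<\rho$.
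\item $V_\rho=V_\rho^M\prec V_\sigma^M$.
\item $\rho$ is inaccessible in $V$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), we already know that $\rho>\kappa$. Suppose that $\sigma\leq\rho$. Then $\sigma$ is subtle in $V$, since $V$ and $M$ have the same $H_{\lambda^+}$. In particular $|V_\sigma|=\sigma\leq\lambda$. By weak amenability, the projections of $U$ below $\sigma$ form a tower in $V$. Proposition~\ref{prop:upper} gives a failure below $\sigma$, contradicting the minimality of $\rho$.

Item (2) is Theorem~\ref{th:bounding} with $n=0$ and $\mu=\rho$.

For (3), work in $M$ and let $E=\{\nu<\sigma\mid V_\nu\prec V_\sigma\}$. This is a club in $\sigma$ consisting of fixed points of the beth function. For each cardinal $\beta\in[\kappa,\rho)$, the least point of $E$ above $\beta$ is definable from $\kappa$ and $\beta$, so it is below $\rho$ by (2). Hence $\rho$ is a limit cardinal and a limit point of $E$, and so $\rho\in E$. It follows that $V_\rho^M\in H_{\lambda^+}^M$. Since $V$ and $M$ have the same subsets of each member of $H_{\lambda^+}$, induction on rank gives $V_\rho^M=V_\rho$. We also get $|V_\rho|=\rho$ in $V$.

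For (4), it remains to prove regularity. Suppose that $\delta=\cf(\rho)<\rho$. Fix an increasing cofinal $c:\delta\to\rho$ whose values are cardinals above $\kappa$ and $\delta$. By weak amenability, the sequence $\la U_{c(i)}\mid i<\delta\ra$ is in $V$, so in $V$ we can choose separated sets $X_i\in U_{c(i)}$. Let $X$ be the set of all $x\in P_\kappa(\rho)$ such that:
\begin{enumerate}
\item[(a)] $x\cap\kappa$ is a subtle cardinal and $\rho_x<s_0(\kappa_x)$,
\item[(b)] $x\cap c(i)\in X_i$ for every $i\in x\cap\delta$,
\item[(c)] every element of $x$ is below $c(i)$ for some $i\in x\cap\delta$.
\end{enumerate}
By (1), Lemma~\ref{lem:kappaSubtle} and \L o\'s's theorem, $X\in U_\rho$.

Let $x\subseteq y$ be in $X$. If $\kappa_x<\kappa_y$, then $\rho_x<s_0(\kappa_x)\leq\kappa_y$, so $x\ll y$. If $\kappa_x=\kappa_y$, then (b) and the separation of $X_i$ give $x\cap c(i)=y\cap c(i)$ for all $i\in x\cap\delta$. There is at least one such $i$, and $c(i)>\delta$, so $x\cap\delta=y\cap\delta$. Now (c) for $y$ gives $x=y$. Thus $X$ is separated, a contradiction.
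\end{proof}

\begin{corollary}
If $P_\kappa(\lambda)$ carries a normal measure, or a distributive normal ideal, without the partition property, then $(\kappa,\lambda]$ contains an inaccessible limit of totally indescribable cardinals.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:first}, using Lemma~\ref{lem:ideals} in the case of an ideal. The model $V_\sigma^M$ has a proper class of totally indescribable cardinals, hence so does $V_\rho$. Total indescribability is absolute between $V_\rho$ and $V$.
\end{proof}

For the cardinal studied by Kunen and Pelletier, we can compute the degree of supercompactness of $\kappa$ in the ultrapower exactly.

\begin{corollary}\label{cor:exact}
Let $\lambda$ be least such that $P_\kappa(\lambda)$ carries a normal measure without the partition property, and let $U$ be such a measure. Let $\sigma$ be the least subtle cardinal of $M$ above $\kappa$. Then $V_\lambda\prec V_\sigma^M$, and in $M$ the cardinal $\kappa$ is ${<}\sigma$-supercompact but has no tower of height $\sigma$. In particular, $\kappa$ is not $\sigma$-supercompact in $M$.
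\end{corollary}
\begin{proof}
Here $\rho=\lambda$, so Theorems~\ref{th:first} and~\ref{th:lower} give everything except the nonexistence of the tower. By the minimality of $\lambda$, the model $V_\lambda$ satisfies that every normal measure on every $P_\kappa(\xi)$ has the partition property. The same then holds in $V_\sigma^M$. Now apply Proposition~\ref{prop:upper} in $M$.
\end{proof}

In this $M$, the cardinal $\kappa$ is supercompact up to a subtle cardinal and yet all its normal measures have the partition property. So the tower in Proposition~\ref{prop:upper} cannot be replaced by an arbitrary sequence of measures.

\section{Postponing the first failure}\label{sec:forcing}
We use two standard facts about subtlety. First, it is downward absolute from a forcing extension to the ground model, directly from the definition. Second, a subtle $\sigma$ remains subtle after a forcing of size less than $\sigma$. For the latter, shrink the given club to a ground model club of cardinals above the size of the forcing, and apply subtlety to uniformly coded nice names for the sets $A_\xi$.

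We also need the following case of the Gap Forcing Theorem.

\begin{theorem}[Hamkins \cite{HamkinsGap}]\label{th:gap}
Let $W$ be an extension of $V$ by $\Add(\omega,1)*\dot{\mathbb S}$, where $\dot{\mathbb S}$ is forced to be ${\leq}\omega_1$-closed. Suppose that $j:W\to M$ is the ultrapower by a normal measure of $W$, and let $N=\bigcup_\gamma j(V_\gamma)$, where $V_\gamma$ is computed in $V$. Then $N=V\cap M$.
\end{theorem}

\begin{theorem}\label{th:forcing}
Suppose that $\kappa$ is supercompact.
\begin{enumerate}
\item Let $\sigma$ be the least subtle cardinal above $\kappa$, and let $\beta\in[\kappa,\sigma)$ be a cardinal. There is a forcing of size less than $\sigma$ after which $\kappa$ is supercompact, $\sigma$ is the least subtle cardinal above $\kappa$, and the least $\lambda$ such that $P_\kappa(\lambda)$ carries a normal measure without the partition property lies in $(\beta,\sigma)$.
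\item If there is no subtle cardinal above $\kappa$, then there is a forcing of size $\kappa$ after which $\kappa$ is supercompact and every normal measure on every $P_\kappa(\lambda)$ has the partition property.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a Laver function $\ell:\kappa\to V_\kappa$ \cite{Laver}. Thus for every cardinal $\theta\geq\kappa$ and every $a\in H_{\theta^+}$ there is a $\theta$-supercompactness embedding $i$ with $i(\ell)(\kappa)=a$. For infinite $\alpha<\kappa$, define $m(\alpha)$ in $V$ as follows. If $\ell(\alpha)$ is a pair whose first coordinate is a cardinal $\mu\in[\alpha,s_0(\alpha))$, let $m(\alpha)=\mu^+$. Otherwise let $m(\alpha)=\alpha^+$. In either case,
\begin{equation}\label{eq:marker}
\alpha<m(\alpha)<s_0(\alpha)^V.
\end{equation}

Let $\p$ be the Easton support iteration of length $\kappa$ which first adds a Cohen real, and then forces with $\Add(m(\alpha),1)$ at each inaccessible $\alpha$ with $\ell[\alpha]\subseteq V_\alpha$. All other stages are trivial. Let $\dot\q$ name $\Add(\beta^+,1)$ in case (1) and the trivial forcing in case (2). Let $G*H$ be generic for $\p*\dot\q$, and put $W=V[G][H]$. The forcing has the required size.

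\medskip\noindent\emph{The cardinal $\kappa$ is supercompact in $W$.}
We follow Laver's lifting argument. Given $\lambda$, choose a strong limit cardinal $\theta$ above $\lambda$ and $|\p*\dot\q|$. Take a $\theta$-supercompactness embedding $i:V\to K$ such that $i(\ell)(\kappa)$ is $(\beta,\theta)$ in case (1) and $(\theta,\theta)$ in case (2). The models $V$ and $K$ have the same subtle cardinals up to $\theta$. Hence $i(m)(\kappa)$ is $\beta^+$ in case (1) and $\theta^+$ in case (2). The first nontrivial stage of $i(\p)$ after $\kappa$ is above $\theta$. So in both cases
$$i(\p)\cong\p*\dot\q*\dot{\mathbb R},$$
where $\mathbb R$ is ${\leq}\theta$-closed in $K[G][H]$.

Forcing with $\mathbb R$ over $W$ lifts $i$ to $V[G]$. The set $i[H]$ belongs to $K[i(G)]$, and there it is a directed subset of $i(\q)$ of size less than $i(\kappa)$. So it has a lower bound, and forcing below that bound lifts $i$ to $W$. The model $K[G][H]$ is closed under $\theta$-sequences in $W$, so $\mathbb R*i(\dot\q)$ is ${\leq}\theta$-closed in $W$. The ultrafilter on $P_\kappa(\lambda)^W$ derived from $i[\lambda]$ is a subset of a set of size less than $\theta$ in $W$. It therefore belongs to $W$, where it is a normal measure.

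\medskip\noindent\emph{The partition property in $W$.}
Let $\lambda\leq\beta$ in case (1), and let $\lambda$ be arbitrary in case (2). Suppose that $U\in W$ is a normal measure on $P_\kappa(\lambda)$ without the partition property. Let $j:W\to M$ be its ultrapower, let $N$ be as in Theorem~\ref{th:gap}, and let $\rho\leq\lambda$ be least such that $U_\rho$ fails the property.

By \eqref{eq:marker} and downward absoluteness, $m(\alpha)<s_0(\alpha)^W$ for all infinite $\alpha<\kappa$. So $\nu=j(m)(\kappa)$ is below the least subtle cardinal of $M$ above $\kappa$. Theorem~\ref{th:first}(2), applied in $W$, gives $\nu<\rho$.

In $N$, the cardinal $\kappa$ is inaccessible and $j(\ell)[\kappa]\subseteq V_\kappa$, so stage $\kappa$ of $j(\p)$ is nontrivial. The first $\kappa$ stages of $j(G)$ are $G$. Stage $\kappa$ therefore yields a set $a\subseteq\nu$ with
$$a\in M\setminus N[G].$$
On the other hand, $a\in W$, and $\q$ adds no subsets of $\lambda$, so $a\in V[G]$. Take a nice $\p$-name $\dot a\in V$ for $a$. It has hereditary size at most $\lambda$, so $\dot a\in M$. By Theorem~\ref{th:gap}, $\dot a\in N$. Thus $a\in N[G]$, a contradiction.

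This proves (2), and it shows that the first failure in (1) is above $\beta$. In case (1), $\sigma$ is still the least subtle cardinal above $\kappa$ in $W$, by the two facts at the start of the section. Proposition~\ref{prop:upper} then places the first failure below $\sigma$.
\end{proof}

\section{Open problems}\label{sec:problems}
Corollary~\ref{cor:exact} shows that the strength of the first failure depends on how much coherence the measures below a subtle cardinal have.

\begin{question}
Is there a natural weakening of the existence of a tower of subtle height which is equiconsistent with a failure of the partition property?
\end{question}

Corollary~\ref{cor:strength} gives matching thresholds for failures at arbitrary cardinals and at $n$-th successors, but not for failures at singular cardinals.

\begin{question}
What is the corresponding threshold for a normal measure on $P_\kappa(\lambda)$ without the partition property when $\lambda$ is singular?
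\end{question}

\end{document}
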